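\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mb}{\overline{\mathrm{M}}_{\mathbf{b}}}
\newcommand{\Mnt}{\overline{\mathrm{M}}_{\mathbf{nt}}}
\newcommand{\LM}{\overline{\mathrm{LM}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title{A wall crossing for hyperplane arrangements via products of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo and Schaffler studied the first wall crossing that takes the toric Losev--Manin compactification of the moduli space of hyperplanes in $\PP^d$ to a non-toric one. They proved that, up to normalization, it is the blow up of the identity of the torus, locally for all $d$ and globally for $d=2$. We give a short proof by computing the ideal generated by certain products of minors of a matrix. The argument is global in every dimension, so it also confirms their conjecture for $d\geq3$, and it does not require normalizing.
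\end{abstract}

\maketitle

\section{Introduction}

KSBA moduli spaces of stable pairs depend on the coefficients of the boundary divisor, and the spaces for different coefficients are related by wall-crossing morphisms \cite{ABIP23}. Identifying these morphisms in a given example is a separate problem. Hyperplane arrangements are a natural testing ground, because their compact moduli spaces $\Mb(\PP^d,n)$ can be built directly from the Grassmannian. This was done in \cite{Kap93,HKT06} when all the weights are $1$, and in \cite{Ale08,Ale15} for an arbitrary weight vector $\mathbf{b}$.

For a weight vector $\mathbf{t}$ with $d+1$ heavy and $n-d-1$ very light hyperplanes (Definition~\ref{def:t}), one gets a toric variety $\LM(\PP^d,n)$, which for $d=1$ is the space of Losev and Manin \cite{LM00}. Gallardo and Schaffler \cite{GS25} introduced a second weight vector $\mathbf{nt}$ (Definition~\ref{def:nt}), for which the light hyperplanes can no longer all coincide. Their main theorem gives a surjective birational morphism $\Mnt(\PP^d,n)\to\LM(\PP^d,n)$ which, up to normalization, is the blow up of the identity $e$ of the torus over a neighborhood of $e$. They proved that this description is global for $d=2$ and conjectured the same for $d\geq3$. The case $d=1$ follows from \cite{Has03}. One argument proves all of these statements.

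\begin{theorem}[Theorem~\ref{thm:blow-up}]
\label{thm:main}
Let $d\geq1$ and $n\geq d+3$. The identity on the moduli space of general arrangements extends to a morphism
\[
\Mnt(\PP^d,n)\rightarrow\LM(\PP^d,n),
\]
and this morphism is the blow up of the reduced point $e$. In particular, writing $\nu$ for normalization, $\Mnt(\PP^d,n)^\nu\cong\Bl_e\big(\LM(\PP^d,n)^\nu\big)$.
\end{theorem}

The proof, given in \S\,\ref{sec:wall-crossing}, compares the linear systems that embed the two spaces. Use the heavy hyperplanes as coordinates, so that the light ones form a matrix. The linear systems for $\mathbf{t}$ are spanned by the monomials with given row and column degrees. Those for $\mathbf{nt}$ are spanned by the products of $k$ minors with given row and column degrees, and the total degree may now be $k+r$ with $r>0$. A $p\times p$ minor vanishes to order $p-1$ at the matrix of ones, which is $e$, so these products vanish there to order at least $r$. An induction on $r$ shows that their base ideal is exactly the $r$-th power of the ideal of $e$ (Lemma~\ref{lem:base-ideal}). The theorem then follows from the universal property of the blow up.

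The proof in \cite{GS25} works with the stable pairs themselves. It analyzes the chambers between $\mathbf{t}$ and $\mathbf{nt}$, computes stable replacements, and extends a rational map by a valuative criterion. For $d=2$ it then checks ampleness and log canonicity on each component of each degenerate surface. None of these steps is needed here, and neither are Alexeev's reduction morphisms. Our inputs are the definition of $\Mb(\PP^d,n)$ and White's theorem on bases of a matroid. On the other hand, \cite{GS25} also describes the pairs over the exceptional divisor, which we do not.

The passage from the moduli space to linear systems (Proposition~\ref{prop:systems}) follows a known principle: Chow and Hilbert quotients by a torus can be recovered from the GIT quotients \cite{KSZ91,SST02,HS04,BHK15}. For weights $1$, compare \cite[Theorem~1.13]{HHH26}. White's theorem is used for similar purposes in \cite{HKT06,How07,Ale08}. We prove the version that we need. The vanishing order of a product of minors is classical \cite{DEP80}, as is the alternating edge coloring in Lemma~\ref{lem:factor}, which goes back to Petersen.

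\tableofcontents

\section{Preliminaries on weighted arrangements and their linear systems}
\label{sec:preliminaries}

We work over $\mathbb{C}$. Fix $d\geq1$ and $n\geq d+3$, and put $m=n-d-1\geq2$. A \emph{weight vector} is an element $\mathbf{b}\in\mathbb{Q}^n$ with $0<b_i\leq1$ and $\sum b_i>d+1$. From now on we drop $(\PP^d,n)$ from the notation.

We record an arrangement $H_1,\ldots,H_n\subseteq\PP^d$ by a $(d+1)\times n$ matrix $C$ whose columns are equations of the hyperplanes. Let $R$ be the homogeneous coordinate ring of $\Gr(d+1,n)$, generated by the maximal minors $p_I$. It is graded by $\mathbb{Z}^n$, with $\deg p_I$ the indicator vector of $I$. Set
\[
\Delta_{\mathbf{b}}=\Big\{\xi\in\mathbb{R}^n\;\Big|\;0\leq\xi_i\leq b_i,\ \sum\xi_i=d+1\Big\},
\qquad
\Gamma_{\mathbf{b}}=\bigcup_{k\in\mathbb{N}}\,(k\Delta_{\mathbf{b}}\cap\mathbb{Z}^n).
\]
Let $\Gamma'\subseteq\Gamma_{\mathbf{b}}$ be the part where $k$ is a multiple of a fixed, sufficiently divisible integer, and let $R'=\bigoplus_{u\in\Gamma'}R_u$. The \emph{weighted Grassmannian} is $\Gr_{\mathbf{b}}=\operatorname{Proj}R'$.

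Alexeev defines the moduli space of $\mathbf{b}$-weighted stable hyperplane arrangements as the projective moduli scheme of finite $(\mathbb{C}^*)^n$-equivariant maps $Y\to\Gr_{\mathbf{b}}$, where $Y$ is a stable toric variety with polytope $\Delta_{\mathbf{b}}$; see \cite[\S\S\,3, 5, 7]{Ale08} and \cite[Chapter~5]{Ale15}. We use the following features of the construction, stated in terms of section rings.
\begin{enumerate}
\item[(a)] A family of such maps over a scheme $B$ is determined by its section ring $\mathcal{A}=\bigoplus_{u\in\Gamma'}\mathcal{A}_u$. This is a finite graded $R'\otimes\OO_B$-algebra with reduced geometric fibers, and each $\mathcal{A}_u$ is a line bundle.
\item[(b)] The moduli space is fine over the locus where $Y\to\Gr_{\mathbf{b}}$ is an embedding.
\item[(c)] A linearly general arrangement $C$ corresponds to the closure of its torus orbit. Thus, at this point, the kernel of $R_u\to\mathcal{A}_u$ consists of the elements vanishing at $C$.
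\end{enumerate}
As in \cite{GS25}, $\Mb$ denotes the main component, that is, the reduced closure of the locus of linearly general arrangements.

\begin{theorem}[White {\cite{Whi77}}; see also {\cite[\S\,2]{Ale08}}]
\label{thm:white}
Let $C$ be a $(d+1)\times n$ matrix of maximal rank, and let $P$ be the convex hull of the vectors $\deg p_I$ with $p_I(C)\neq0$. Then every integer point of $kP$ is a sum of $k$ of these vectors.
\end{theorem}

Let $u\in k\Delta_{\mathbf{b}}\cap\mathbb{Z}^n$ and $j\geq1$. If a product of the $p_I$ of degree $ju$ is nonzero at $C$, then $u\in kP$, so some product of degree $u$ is nonzero at $C$. In other words,
\begin{equation}
\label{eq:white}
R_{ju}\ \text{vanishes wherever}\ R_u\ \text{does}.
\end{equation}

Next we choose coordinates. A linearly general arrangement is represented by a unique matrix $(\,\mathrm{Id}\mid a\,)$ such that the first row and column of the $(d+1)\times m$ matrix $a=(a_{ij})$ consist of ones. The other entries of $a$ are coordinates on a torus $\TT=(\mathbb{C}^*)^{d(m-1)}$, in which the general arrangements form a dense open set. Evaluating at $(\,\mathrm{Id}\mid a\,)$ identifies each $R_u$ with a subspace of $K=\mathbb{C}(\TT)$.

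A \emph{model} is an integral variety $Z$ with function field $K$, for example $\Mb$. A nonzero finite-dimensional subspace $V\subseteq K$ generates a fractional ideal sheaf $V\OO_Z$ and defines a rational map to the space $\PP(V)$ of one-dimensional quotients of $V$. Recall two standard facts, neither of which needs normality. First, this map is a morphism if and only if $V\OO_Z$ is invertible. Second, a product of fractional ideals is invertible if and only if each factor is.

\begin{proposition}
\label{prop:systems}
Let $\mathbf{b}$ be a weight vector.
\begin{itemize}
\item[(i)] For every $u\in\Gamma_{\mathbf{b}}$, the sheaf $R_u\OO$ is invertible on $\Mb$.
\item[(ii)] There is a finite set $F\subseteq\Gamma_{\mathbf{b}}$ such that $\Mb\to\prod_{u\in F}\PP(R_u)$ is a closed embedding. Hence, if $Z$ is a model on which $R_u\OO_Z$ is invertible for all $u\in F$, then $Z\dashrightarrow\Mb$ is a morphism.
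\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ be the section ring at a closed point of the moduli space. Take $u\in\Gamma_{\mathbf{b}}$ and $N\geq1$ with $Nu\in\Gamma'$. We claim that $(R_u)^N$ maps onto the line $A_{Nu}$. Suppose instead that it maps to zero, and let $g\in R_{jNu}$ with $j\geq1$. By \eqref{eq:white} and the Nullstellensatz, a power of $g$ lies in $(R_u)^NR$, and so in $(R_u)^NR'$ for degree reasons. As $A$ is reduced, $g$ maps to zero. But a generator of $A_{Nu}$ satisfies a homogeneous monic equation over $R'$, whose lower coefficients are such elements $g$. The generator is therefore nilpotent, a contradiction.

The claim for $N=1$ says that $R'\to A$ is always surjective. By (b), there is a universal ring $\mathcal{A}$. The claim in general gives surjections $(R_u)^N\otimes\OO\to\mathcal{A}_{Nu}$, hence morphisms $\Mb\to\PP((R_u)^N)$. By (c), these are the maps defined by the subspaces $(R_u)^N\subseteq K$. So $(R_u\OO)^N$ is invertible, which gives (i).

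By (a), a family is determined by the kernels of the surjections $R_u\otimes\OO\to\mathcal{A}_u$ for $u\in\Gamma'$. So the diagonal of $\Mb\times\Mb$ is the scheme-theoretic intersection of the closed subschemes $\Mb\times_{\PP(R_u)}\Mb$. By noetherianity, a finite set $F$ of indices suffices. The map in (ii) is then a proper monomorphism, hence a closed embedding.
\end{proof}

\begin{definition}
\label{def:t}
For a rational number $0<\epsilon\leq1/n$, let
\[
\mathbf{t}=(\underbrace{1,\ldots,1}_{d+1},\underbrace{\epsilon,\ldots,\epsilon}_{m}).
\]
The \emph{generalized Losev--Manin space} is $\LM=\overline{\mathrm{M}}_{\mathbf{t}}$.
\end{definition}

\section{Wall crossing and the blow up at the identity}
\label{sec:wall-crossing}

Before stating the result, we write the spaces $R_u$ in coordinates and locate the point $e$.

Grade the polynomial ring $S$ in the entries of a generic $(d+1)\times m$ matrix by row and column degrees. Thus a \emph{degree} is a vector $v=(y,x)\in\mathbb{N}^{d+1}\times\mathbb{N}^m$ with $\sum y_i=\sum x_j$, and we write $|v|$ for this sum. By restriction to $\TT$, we view each $S_v$ as a subspace of $K$. The monomials of degree $v$ are obtained by pairing a fixed list of $|v|$ row indices with a fixed list of $|v|$ column indices. In particular, $S_v\neq0$. Since transpositions generate the symmetric group, any two of these monomials are connected by \emph{switches} $a_{ij}a_{pq}\mapsto a_{iq}a_{pj}$. Moreover, the formula $a_{ij}=a_{11}a_{ij}/(a_{1j}a_{i1})$ on $\TT$ shows the following:
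\begin{equation}
\label{eq:ratios}
\begin{gathered}
\text{if all entries of $v$ are positive, then each coordinate of $\TT$}\\
\text{is a ratio of two monomials of degree $v$.}
\end{gathered}
\end{equation}

Up to sign, the maximal minors of $(\,\mathrm{Id}\mid a\,)$ are the minors of $a$ of all sizes, including the empty minor $1$. The minor corresponding to $p_I$ uses row $i$ when $i\notin I$, and column $j$ when $d+1+j\in I$. We therefore write $(k,v)$ for the vector
\[
u=(k-y_1,\ldots,k-y_{d+1},x_1,\ldots,x_m).
\]
Then $R_u=R_{k,v}\subseteq S_v$ is the span of those products of $k$ minors of $a$ which have degree $v$. Using only minors of sizes $0$ and $1$, we see that
\begin{equation}
\label{eq:all-monomials}
R_{k,v}=S_v\qquad\text{if } |v|\leq k.
\end{equation}

\begin{lemma}
\label{lem:LM}
The model $\LM$ does not depend on $\epsilon$, and every $S_v\OO$ is invertible on it. There is a finite set $F$ of degrees such that $\LM\to\prod_{v\in F}\PP(S_v)$ is a closed embedding. The torus $\TT$ acts on $\LM$ and is embedded in it as the dense open orbit.
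\end{lemma}

\begin{proof}
We have $(k,v)\in\Gamma_{\mathbf{t}}$ if and only if $y_i\leq k$ and $x_j\leq k\epsilon$ for all $i,j$. These conditions imply $|v|\leq k$, and for a given $v$ they hold for large $k$. By \eqref{eq:all-monomials}, the spaces $R_u$ with $u\in\Gamma_{\mathbf{t}}$ are exactly the spaces $S_v$, whatever $\epsilon$ is. Proposition~\ref{prop:systems} gives the first two sentences. Since the $S_v$ are spanned by characters of $\TT$, the image of $\LM$ is the closure of a $\TT$-orbit. We may add to $F$ a degree with positive entries, and then the orbit is free by \eqref{eq:ratios}.
\end{proof}

The identity $e\in\TT\subseteq\LM$ is the matrix of ones. It is the arrangement in which $H_{d+2}=\cdots=H_n$ and $H_1,\ldots,H_{d+2}$ are linearly general. We denote its ideal sheaf in $\LM$ by $\mm$. On $\TT$, this ideal is generated by the functions $a_{ij}-1$.

\begin{definition}[\cite{GS25}]
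\label{def:nt}
For a rational number $0<\epsilon\leq1/n$, let
\[
\mathbf{nt}=\Big(\underbrace{1-\epsilon,\ldots,1-\epsilon}_{d+1},\underbrace{\tfrac{1+\epsilon}{m},\ldots,\tfrac{1+\epsilon}{m}}_{m}\Big).
\]
\end{definition}

In our coordinates, $(k,v)\in\Gamma_{\mathbf{nt}}$ if and only if
\begin{equation}
\label{eq:nt}
k\epsilon\leq y_i\leq k\quad\text{and}\quad x_j\leq\frac{k(1+\epsilon)}{m}\qquad\text{for all } i,j.
\end{equation}

\begin{theorem}
\label{thm:blow-up}
For all sufficiently small $\epsilon$, the following hold.
\begin{itemize}
\item[(i)] The birational map $f\colon\Mnt\dashrightarrow\LM$ is a surjective morphism.
\item[(ii)] It lifts to an isomorphism $\Mnt\cong\Bl_e\LM$. Consequently, $\Mnt^{\,\nu}\cong\Bl_e(\LM^{\,\nu})$.
\end{itemize}
\end{theorem}

\subsection{Preliminary lemmas}
The first lemma will give part (i) and the second will give part (ii).

\begin{lemma}
\label{lem:factor}
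For every degree $v$, there are a degree $v'=(y',x')$ with all $y_i'\geq1$ and a finite-dimensional subspace $W\subseteq K$ such that $S_{v'}=S_vW$.
\end{lemma}

\begin{proof}
It suffices to show that $S_{2v+w}=S_vS_{v+w}$ for $w=\deg a_{i1}$, and to apply this for $i=1,\ldots,d+1$ in turn. View a monomial of degree $2v+w$ as a bipartite multigraph on the rows and columns, with one edge for each factor. Only row $i$ and column $1$ have odd valence. So the edges split into a path of odd length joining these two vertices and some cycles of even length. Color each of these alternately red and blue, with the path beginning and ending in red. The blue edges form a monomial of degree $v$, and the red edges one of degree $v+w$.
\end{proof}

\begin{lemma}
\label{lem:base-ideal}
Suppose that $r=|v|-k\geq0$ and that every entry of $v$ is at least $r$. Then, on $\LM$,
\[
R_{k,v}\OO=\mm^r\cdot S_v\OO.
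\]
\end{lemma}

\begin{proof}
Subtracting one row from the others shows that a $p\times p$ minor vanishes at $e$ to order at least $p-1$. So a product of $k$ minors whose sizes add up to $|v|$ vanishes to order at least $r$. Since $R_{k,v}\subseteq S_v$ and monomials are units at $e$, this proves the inclusion $\subseteq$.

We prove $\supseteq$ by induction on $r$. The case $r=0$ is \eqref{eq:all-monomials}. Let $r\geq1$, and put $J=\sum_\delta\delta\,S_{v-\deg\delta}$, where $\delta$ runs over the $2\times2$ minors. We first check that
\begin{equation}
\label{eq:J}
J\OO\supseteq\mm\cdot S_v\OO.
\end{equation}
At a closed point $z\in\LM$, choose a monomial $\mu$ of degree $v$ generating $S_v\OO_z$. A switch changes a monomial by an element of $J$, so $J$ contains $\mu'-\mu$ for every monomial $\mu'$ of degree $v$. Hence $J\OO_z\supseteq\mu\mathfrak{a}$, where $\mathfrak{a}\subseteq\OO_z$ is generated by the functions $\mu'/\mu-1$. If $\mathfrak{a}=\OO_z$, then \eqref{eq:J} holds at $z$. Otherwise, all the $\mu'/\mu$ are units congruent to $1$ modulo $\mathfrak{a}$, and by \eqref{eq:ratios} so are the coordinates $a_{ij}$. Then every monomial has value $1$ at $z$, so $z=e$ by the embedding in Lemma~\ref{lem:LM}, and $\mathfrak{a}$ contains the generators $a_{ij}-1$ of $\mm$. This proves \eqref{eq:J}.

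We have $|v|\geq y_1+y_2\geq2r$, so $k\geq1$. Each pair $(k-1,v-\deg\delta)$ satisfies the hypotheses of the lemma with $r-1$ in place of $r$. Therefore
\[
R_{k,v}\OO\ \supseteq\ \sum_\delta\delta\,R_{k-1,v-\deg\delta}\,\OO\ =\ \mm^{r-1}\cdot J\OO\ \supseteq\ \mm^r\cdot S_v\OO.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow-up}}

\begin{proof}[Proof of part (i)]
Fix a set $F$ as in Lemma~\ref{lem:LM}, independently of $\epsilon$. For $v\in F$, take $v'$ as in Lemma~\ref{lem:factor} and set $k=m|v'|$. As $F$ is finite, we may assume that $\epsilon\leq1/k$ for each of these $k$. Then $(k,v')$ satisfies \eqref{eq:nt}, and $R_{k,v'}=S_{v'}=S_vW$. By Proposition~\ref{prop:systems}~(i), this space generates an invertible sheaf on $\Mnt$. Hence so does its factor $S_v$. This holds for all $v\in F$, so $f$ is a morphism. It is surjective because it is proper and birational.
\end{proof}

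\begin{proof}[Proof of part (ii)]
Let $(k,v)\in\Gamma_{\mathbf{nt}}$ and put $r=\max\{0,|v|-k\}$. Summing the bounds on the $x_j$ in \eqref{eq:nt}, first over all columns and then over all but one, gives
\[
|v|-k\leq k\epsilon\leq y_i,\qquad |v|-x_j\leq\frac{m-1}{m}\,k(1+\epsilon)\leq k.
\]
So every entry of $v$ is at least $r$. By \eqref{eq:all-monomials} and Lemma~\ref{lem:base-ideal}, on any model $Z$ for which $Z\dashrightarrow\LM$ is a morphism we have
\begin{equation}
\label{eq:comparison}
R_{k,v}\OO_Z=(\mm\OO_Z)^r\cdot S_v\OO_Z,
\end{equation}
and $S_v\OO_Z$ is invertible.

Take $Z=\Bl_e\LM$. The right side of \eqref{eq:comparison} is invertible for all $(k,v)\in\Gamma_{\mathbf{nt}}$, so Proposition~\ref{prop:systems}~(ii) gives a morphism $\Bl_e\LM\to\Mnt$.

Now take $Z=\Mnt$, which part (i) allows. For a sufficiently divisible $k>0$, the degree with $y_i=k(1+\epsilon)/(d+1)$ and $x_j=k(1+\epsilon)/m$ satisfies \eqref{eq:nt} and has $r=k\epsilon>0$. The left side of \eqref{eq:comparison} is invertible by Proposition~\ref{prop:systems}~(i), so $\mm\OO_Z$ is invertible. By the universal property of the blow up, $f$ lifts to a morphism $\Mnt\to\Bl_e\LM$.

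Both morphisms induce the identity on $K$, so they are inverse to each other. Finally, $e$ is a smooth point of $\LM$, so blowing it up commutes with normalization.
\end{proof}

\begin{remark}
Following \cite[Example~9.6]{Ale08}, the paper \cite{GS25} identifies $\LM$ with the normal toric variety of a fiber polytope, so that $\LM^{\,\nu}=\LM$ there. With this identification, the last isomorphism in Theorem~\ref{thm:blow-up} reads $\Mnt^{\,\nu}\cong\Bl_e\LM$. This is the isomorphism of \cite[Theorem~1.1]{GS25} for $d=2$, and the conjecture stated after that theorem for $d\geq3$. Our proof does not use the normality of either space.
\end{remark}

\end{document}
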